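\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\crp}{\textsc{Container Relocation}}

\title{An Asymptotic Constant-Factor Approximation and Matching Hardness\\ for the Restricted \crp\ Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the restricted container (or blocks) relocation problem, in which $N$ containers stored in stacks of height at most $H$ must be retrieved in a given order using as few relocations as possible. The problem is NP-hard, and the best known approximation ratio grows linearly with $H$. We give a polynomial-time algorithm that makes at most $(4+\eps)\OPT+O_\eps(H^3\log^4 H)$ relocations. We also obtain a $(3+\eps)$-approximation for every fixed $H$.

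\medskip
We show that the cubic additive term is necessary. For every $\eps>0$, it is NP-hard to guarantee $H^{1-\eps}\OPT+H^{3-\eps}$ relocations, and it is NP-hard to approximate the optimum within a factor of $N^{1-\eps}$. Hence the best achievable ratio drops from nearly linear in $H$ to a constant when the exponent of the additive term passes~$3$.
\end{abstract}

\section{Introduction}

The \crp\ problem, also called the blocks relocation problem, is a basic problem in the operation of container terminals~\cite{KH06,LK14}. A bay holds $N$ containers in $S$ stacks of height at most $H$, and the containers leave in a known order. A crane can reach only the top of a stack, so everything above the next departing container must first be relocated to other stacks. We wish to minimize the number of relocations. We consider the widely studied \emph{restricted} version, in which no other containers may be moved.

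Kim and Hong~\cite{KH06} gave a heuristic for the problem, and used the number of containers that start above an earlier one as a lower bound. Caserta, Schwarze and Vo\ss~\cite{CSV12} proved that the problem is NP-hard. There is now a large literature on heuristics, lower bounds and exact methods; see~\cite{LK14,LZL19}. Much less is known about the worst case, and Borjian et al.~\cite{BGMBJ15} point out that the common heuristics have no provable guarantees. They, and Olsen and Gross~\cite{OG14}, give asymptotic results for \emph{random} bays. The best worst-case ratio we know of is due to Zehendner, Feillet and Jaillet~\cite{ZFJ17}: always relocating to a lowest stack has ratio $2\lceil N/S\rceil-1\le 2H-1$, even online. On the negative side, K\"onig and L\"ubbecke~\cite{KL08} proved polynomial inapproximability for sorting a stream with a network of stacks. In their model the first placement of each item is free. We are not aware of any such result for \crp.

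This leaves a basic question: \emph{does \crp\ admit a constant-factor approximation, with a constant that does not depend on the height?} We show that the answer is no in the absolute sense and yes in the asymptotic sense, and we find the exponent of the additive term that separates the two.

\subsection{Our Results}

Let $\OPT$ be the minimum number of relocations. We first show that the linear ratio of~\cite{ZFJ17} cannot be improved by a polynomial factor, even if we allow a nearly cubic additive error.

\begin{restatable}[Hardness]{theorem}{Hardness}\label{thm:hard}
Let $\eps>0$ be a constant. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for \crp\ guarantees (i) at most $H^{1-\eps}\,\OPT+H^{3-\eps}$ relocations, or (ii) at most $N^{1-\eps}\,\OPT$ relocations.
\end{restatable}

Our second result says that a slightly larger additive term brings the ratio down to a constant.

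\begin{restatable}[Algorithm]{theorem}{Algorithm}\label{thm:alg}
There is a deterministic polynomial-time algorithm for \crp\ whose number of relocations is, for every $\eps>0$, at most
\[
\min\bigl\{(4+\eps)\,\OPT+O_\eps(H^3\log^4H),\ \ (3+\eps)\,\OPT+O_\eps(H^4\log^4H)\bigr\}.
\]
\end{restatable}

Here $H$ is part of the input, and the algorithm uses no extra stacks and no extra height. In a terminal the height is limited by the crane, so the case of fixed $H$ is of particular interest. In this case the additive term can be removed.

\begin{corollary}[Fixed Height]\label{cor:fixed}
For every fixed $H$ and $\eps>0$, \crp\ has a polynomial-time $(3+\eps)$-approximation algorithm.
\end{corollary}

\subsection{Our Techniques}

A relocated container may have to move again for two reasons. It may lie above a container that has never moved, or above an earlier container that was also relocated. If we ignore the second reason, we get an interval covering problem of the kind used for caching and server problems~\cite{AAK99,GKP23}, and its LP relaxation is integral. To control the second reason, we keep containers with nearby departure times together and refine the groups as their times approach. This is the organization of a radix heap~\cite{AMOT90}; grouping by departure time is also used for flash memory~\cite{LNY21}.

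Grouping wastes space, and the bay may be almost full. However, every retrieval frees a cell. We show that after a short initial stage we can keep $Q$ spare cells in reserve at all times, at a total cost of about $HQ$ over the entire schedule. The initial stage needs care, because most containers may be relocated during it, when there is room for only a few groups. This is why our groups have size at least $H^2$, and it is the source of the $H^3$ term.

The hardness proof exploits the same shortage of room. About $H$ piles with interleaved departure times pass through a bay that has roughly one stack of free space. If an early container is placed under each pile, the piles come up again and can be regrouped cheaply. Otherwise they drain side by side, and the space above them is disturbed in every one of about $H$ rounds. We arrange that placing the early containers requires solving an NP-hard routing problem. Repeated rounds of requests were used in a similar way, to turn one failed placement into a polynomial gap, for weighted $k$-server~\cite{GKP23}.

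We describe the grouping rule in \S\ref{sec:bucket}, since both proofs use it. The hardness result is proved in \S\ref{sec:hard} and the algorithm is given in \S\ref{sec:alg}.

\subsection{Preliminaries}

Each of the $S$ stacks has $H\ge2$ \emph{cells}. The containers are labeled $1,\dots,N$ in order of retrieval. In \emph{step} $t$, the containers above container $t$ are relocated one at a time, from the top down, each to the top of another stack that is not full. Then $t$ is retrieved. Thus a step has fewer than $H$ relocations, and a container with no smaller label beneath it stays in place until it is retrieved.

We make the usual assumption that the bay starts with at least $H-1$ free cells. During step $t$ it then has at least $H+t-2$ free cells. While a relocation is pending, at most $H-2$ of them are in the stack of $t$. Hence
\begin{equation}\label{eq:free}
\text{at every relocation in step $t$, the other stacks have at least $t$ free cells.}
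\end{equation}
In particular, a feasible schedule exists. We may assume $H\le N$. Logarithms are to base $2$.

A container is an \emph{anchor} if initially no smaller container lies beneath it, and a \emph{blocker} otherwise. Anchors never move. In every schedule, a blocker $x$ first moves in its \emph{release step} $r(x)$. This is the smallest label initially beneath $x$, and it belongs to an anchor. If $b$ is the number of blockers, then $b\le\OPT$. A blocker is \emph{loose} from its first move until its retrieval. The number of loose containers at the end of step $t$ is $L(t):=|\{x: r(x)\le t<x\}|$.

Consider a stack with anchors $a_1<\dots<a_h$, and put $a_0=0$ and $a_{h+1}=N+1$. For each $j=0,\dots,h$, the stack has a \emph{window} that is \emph{active} in the steps $t$ with $a_j<t<a_{j+1}$, and \emph{expires} in step $a_{j+1}$. While the window is active, the containers of the stack that have never moved occupy a fixed set of bottom cells. The other cells are the cells of the window, and their number is its \emph{size} $c_w$. A window starts with no loose containers, and all loose containers in it are relocated when it expires. Windows and their sizes do not depend on the schedule. In step $t$ each stack has exactly one active window, except that the stack of $t$ has none if $t$ is an anchor.

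Our relaxation assigns a \emph{quota} $y_w$ to each window:
\begin{equation}\label{eq:lp}\tag{LP}
\min\sum_w y_w\qquad\text{s.t.}\qquad \sum_{w\text{ active in step }t}y_w\ge L(t)\quad\forall t,\qquad 0\le y_w\le c_w\quad\forall w.
\end{equation}
Let $\LP$ be its value. Given a schedule, let $y_w$ be the largest number of loose containers that $w$ ever holds. This is feasible, and $y_w$ is at most the number of relocations into $w$. Hence $\LP\le\OPT$. The covering constraints have consecutive ones in each column, so their matrix is totally unimodular~\cite{FG65}. We can therefore find an integral optimum in polynomial time.

\section{The Bucket Rule}\label{sec:bucket}

A \emph{hierarchy} on a set of containers is a rooted tree whose leaves, from left to right, are these containers in increasing order. All leaves have the same depth $D\ge1$, and we identify a node with the set of leaves under it. In step $t$, a node is \emph{started} if it contains a label at most $t$. The \emph{bucket} of a container $x>t$ is the highest non-root node that contains $x$ and is not started. It exists because the leaf $x$ is not started.

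We store containers in \emph{bins}, each of capacity at most $H$. A bin may carry a node as its \emph{tag}.

\begin{quote}
\textbf{Bucket rule.} Put $x$ in a non-full bin tagged with the bucket of $x$. If there is none, put $x$ in an empty bin and give it this tag. A bin loses its tag when it becomes empty.
\end{quote}

In our applications, containers enter tagged bins only by this rule, and leave them in only two ways. First, a bin may be discarded, and then all its containers leave. Second, if container $t$ is in a bin, then in step $t$ it is retrieved and some other containers of that bin are \emph{displaced}. That bin is nonempty and its tag is started, so the rule never selects it.

\begin{lemma}\label{lem:bucket}
Suppose that, for $j=1,\dots,D$, each node of depth $j-1$ has at most $\Delta_j$ children and each node of depth $j$ has at most $m_j$ leaves. Then:
\begin{enumerate}[(i),nosep]
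\item each unstarted node is the tag of at most one non-full bin;
\item the unused capacity of the tagged bins is always at most $\sum_{j=1}^D\bigl(H(\Delta_j+1)+m_j\bigr)$;
\item each container is displaced at most $D-1$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
A bin holds only leaves of its tag. So a bin with an unstarted tag loses no container unless it is discarded. A new bin receives a tag only when all other bins with that tag are full. This proves~(i).

Call a node \emph{current} in step $t$ if it contains a label at most $t$ and a label at least $t$. Each depth has at most one current node. Tagged bins are nonempty, so each tag contains a label at least $t$. Hence a started tag is current, and the parent of an unstarted tag is current or is the root. At depth $j$ there are thus at most $\Delta_j$ unstarted tags, and by (i) each accounts for at most $H$ unused capacity. There is also at most one started tag $v$. By (i), the bins tagged $v$ had total capacity at most $m_j+H$ just before $v$ started, and no bin has received this tag since. This proves~(ii).

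When $x$ is displaced from a bin, the tag of that bin is started and is not a leaf. All later buckets of $x$ are strictly deeper than this tag. This proves~(iii).
\end{proof}

\section{The Hardness of Approximation}\label{sec:hard}

In this section we prove the following result.

\Hardness*

We reduce from the \emph{word problem for products of symmetric groups}. An instance has $k$ \emph{tracks}, nonempty sets $X_1,\dots,X_z\subseteq[k]$, and a permutation $\pi$ of $[k]$. Token $i$ starts on track $i$. For $j=1,\dots,z$ in turn, we may permute the tokens on the tracks in $X_j$ in any way. The question is whether every token $i$ can end on track $\pi(i)$. Garey, Johnson, Miller and Papadimitriou~\cite{GJMP80} proved that this problem is NP-complete. By appending singleton sets, we may assume that every track lies in some $X_j$ and that $n:=k+\sum_j|X_j|$ is large.

\subsection{The Instance}

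We use integers $M$ and $R$, and set $H:=2R+1$ and $\sigma:=\lceil c_0(\sqrt M+\log H)\rceil$, where $c_0$ is a large absolute constant. We will choose $M$ and $R$ so that
\begin{equation}\label{eq:params}
k\mid M,\qquad M\ge4nk,\qquad R\ge30M,\qquad \sigma+2\le \frac{M}{24k}.
\end{equation}
Split $[M]$ into consecutive groups $I_1,\dots,I_k$ of size $M/k$. For each $i\in[k]$ there is a container $\tau_i$ called a \emph{key}. For each $p\in[M]$ there are two \emph{timers} $v_p$ and $u_p$, a \emph{fuse} $f_p$, and a \emph{pile} of $2R$ containers. \emph{Junk} containers are retrieved after all others.

\textbf{The Stacks.} One stack is empty. All other stacks are full, and are listed below. A \emph{crate} is a stack whose bottom container is called its \emph{base}. Retrieving the base leaves the crate empty.
\begin{itemize}
\item There are $n$ \emph{routing crates}. Each track has a first crate, and one further crate for each $X_j$ that contains the track. A routing crate consists of a base, $H-2$ \emph{cargo} containers, and a top container. The top container of the first crate of track $i$ is $\tau_i$. The other top containers are called \emph{lids}. Let $C_i$ be the last crate of track $\pi(i)$. From the bottom up, its cargo consists of the timers and fuses of all $p\in I_i$ in increasing order of label, followed by junk. All other cargo is junk.
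\item There are $2M$ \emph{pockets}. Each consists of junk with two lids on top.
\item For each $p\in[M]$ there are two crates. Crate $Z_p$ has $2R$ junk containers above its base. Crate $B_p$ has pile $p$ above its base, with labels increasing upwards.
\item There are $\sigma$ \emph{spare stacks}, with labels decreasing upwards.
\item There are $2M$ \emph{clocks}. From the bottom up, a clock reads: junk, tick $R$, junk, tick $R-1$, \dots, junk, tick $1$, junk.
\end{itemize}

\textbf{The Retrieval Order.} The labels are defined by four phases.
\begin{enumerate}
\item For $j=1,\dots,z$, retrieve the lids of the crates made for $X_j$, and then the bases of the preceding crates on those tracks. Afterwards, retrieve the bases of $C_k,C_{k-1},\dots,C_1$ in this order.
\item Retrieve the lids of all pockets, upper lids first. Then, for $i=1,\dots,k$, retrieve $\tau_i$, followed for each $p\in I_i$ in turn by the four containers
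\[
v_p,\qquad\text{the base of }Z_p,\qquad u_p,\qquad\text{the base of }B_p.
\]
\item Retrieve the contents of the spare stacks, and then $f_1,\dots,f_M$. Then run $R$ \emph{rounds}. Round $r$ retrieves two containers of each pile, and then tick $r$ of each clock.
\item Retrieve the junk, in an order that is fixed in the proof of Lemma~\ref{lem:yes}.
\end{enumerate}
Phase~1 has $2n-k$ steps. Phases~1 and~2 together have $2n+8M\le9M$ steps, and each round has $4M$ steps. Just before step $t$, the bay has exactly $H+t-1$ free cells.

\subsection{Analyzing the Reduction}

\begin{lemma}\label{lem:yes}
We can compute an order of the junk in polynomial time such that, if the word problem has a solution, then $\OPT=O(MH\log H)$.
\end{lemma}

\begin{proof}
We describe a schedule. In Phases~1 and~2 we keep one stack as the \emph{hole}; at first it is the empty stack. All relocated junk goes to the hole. Whenever a step empties a stack, that stack becomes the new hole.

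In Phase~1 the keys follow the tokens of the solution. In the steps for $X_j$, the top cells of the new crates are freed first. As each old crate is emptied, we move its key to the new crate on the next track of its token. In this way $\tau_i$ reaches $C_i$. When $C_i$ is emptied, we move $\tau_i$ and then all the cargo to the hole.

In Phase~2, retrieving $\tau_i$ brings up this cargo again: first the timers, then the fuses, then the junk. We give each timer its own pocket, and put $f_p$ on top of $u_p$. Now consider the four steps for an index $p$. The first needs no relocation. The second makes $Z_p$ the hole. In the third we move $f_p$ to $Z_p$, and in the fourth we move pile $p$ on top of it. Phases~1 and~2 cost $O(MH)$ in total.

In Phase~3, once the spare stacks are empty, they and $Z_1,\dots,Z_M$ form a \emph{pool} of $M+\sigma$ stacks. We build a hierarchy on the $2RM$ pile containers. The root has $\lceil\sqrt M\rceil$ children, each with at most $\sqrt M H$ leaves. Below these, nodes are halved until they are singletons, so the depth is $O(\log H)$. Retrieving $f_p$ relocates all of pile $p$. We place every relocated pile container by the bucket rule, with pool stacks as bins. Each tick releases one junk container. We put this junk on pool stacks of its own, filling one before starting another.

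The pool never holds more than $MH$ containers, since each round removes $2M$ pile containers before it adds $2M$ junk containers. So it has at least $\sigma H$ free cells. By Lemma~\ref{lem:bucket}(ii), the tagged stacks have $O(H(\sqrt M+\log H))$ free cells. Every other nonempty pool stack is full, except for one junk stack and the stack whose fuse is being retrieved. If $c_0$ is large enough, an empty pool stack is therefore always available. By Lemma~\ref{lem:bucket}(iii), Phase~3 costs $O(MH\log H)$.

The configuration at the end of Phase~1 is the same for every solution of the word problem, and we can write it down without knowing whether a solution exists. The schedule for Phases~2 and~3 uses neither the solution nor the order of the junk. So the reduction can simulate these two phases, and then label the junk so that labels decrease upwards in every stack. Phase~4 then needs no relocations.
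\end{proof}

Now suppose that the word problem has no solution, and fix any schedule. The step just before $C_i$ is emptied also empties a crate. Call that crate $E_i$. We say that $C_i$ is \emph{primed} if, in the step that empties $C_i$, some key $\tau_j$ with $j\le i$ moves to $E_i$.

\begin{claim}\label{cl:primed}
Some $C_i$ is not primed.
\end{claim}

\begin{proof}
A lid stays on top of a full stack until it is retrieved. So in Phase~1 a container moves only when the routing crate holding it is emptied. Suppose that every $C_i$ is primed. A key placed in $E_i$ does not move again in this phase, so the priming keys are distinct. By induction on $i$, the key that primes $C_i$ is $\tau_i$.

Thus every key moves in the last $k$ steps of Phase~1. Until then, it must always occupy the top cell of a routing crate that has not been emptied, since a key placed anywhere else is stuck for the rest of the phase. After the steps for $X_j$, exactly $k$ such crates have no lid, one on each track. Each of them therefore holds one key. Keys on tracks outside $X_j$ do not move in these steps, so the steps permute the keys on the tracks in $X_j$.

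After the steps for $X_z$, every $C_i$ holds a key and is full. So the key that primes $C_i$ is the one it holds at this point. Hence $\tau_i$ is on track $\pi(i)$ for all $i$. This solves the word problem, a contradiction.
\end{proof}

Call a container of pile $p$ \emph{settled} if it moves to $Z_p$ when $B_p$ is emptied. Call $p$ \emph{stranded} if, just before that step, $Z_p$ holds at most $3M$ containers, all of them junk, and if at most $12M$ containers of pile $p$ are not settled. Pile $p$ leaves $B_p$ in decreasing order. So when $p$ is stranded, its settled containers never move again.

\begin{claim}\label{cl:stranded}
At least $M/(2k)$ indices are stranded.
\end{claim}

\begin{proof}
Take a crate $C_i$ that is not primed, and consider the step that empties it. Stack $E_i$ starts this step empty, so the other stacks have at most $2n$ free cells. Hence all but at most $2n$ cargo containers move to $E_i$. They arrive in the order junk, fuses, timers, with the timers in decreasing order.

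At most one container can enter $E_i$ before the cargo, namely the occupant of the top cell of $C_i$. If it does, it is junk, or a key $\tau_j$ with $j>i$, or cargo of a crate $C_j$ with $j>i$. In each case it is larger than all timers of $I_i$. So the timers of $I_i$ that reach $E_i$ never move again.

For at least $M/k-2n\ge M/(2k)$ indices $p\in I_i$, both $u_p$ and $v_p$ reach $E_i$. We show that each such $p$ is stranded. No timer has a label between those of $v_p$ and $u_p$, so $v_p$ lies directly on $u_p$. The height of $u_p$ is at least $(H-2)-2n-2M$, so there are at most $3M$ cells above it.

Consider the four steps for $p$. After $v_p$ is retrieved, $u_p$ is on top of its stack. Crate $Z_p$ has stayed full and untouched so far, so emptying it moves only junk. Retrieving $u_p$ therefore moves at most $3M$ containers, all of them junk, and these are the only containers that can now be in $Z_p$. The bay has at most $H+9M$ free cells, of which at least $H-3M$ are in $Z_p$. So when $B_p$ is emptied, at most $12M$ containers go elsewhere.
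\end{proof}

\begin{lemma}\label{lem:no}
If the word problem has no solution, then $\OPT\ge MR^2/(8k)$.
\end{lemma}

\begin{proof}
Let $F$ be the number of free cells at the start of round $1$. Then $F\le H+9M+\sigma H+M\le(\sigma+2)H$. At the start of round $r$ there are $F+4M(r-1)$ free cells.

Let $\phi_r(s)$ be the largest number of free cells that stack $s$ has at any moment of round $r$. The number of containers removed from $s$ in this round is at least $\phi_r(s)$ minus the number of free cells of $s$ at the start of the round. Exactly $4M$ removals in the round are retrievals. Summing over the stacks, the round has at least
\[
\sum_s\phi_r(s)-F-4Mr
\]
relocations. Ticks are anchors, so a clock has $2r$ free cells just after its tick $r$ is retrieved. The $2M$ clocks thus contribute at least $4Mr$ to the sum. Hence round $r$ has at least $\sum_{p}\phi_r(Z_p)-F$ relocations.

Let $p$ be stranded. In all but at most $6M$ rounds, a settled container of pile $p$ is retrieved. If this happens in round $r$, that container has at most $3M$ junk containers and at most $2(R-r)+1$ pile containers beneath it. Thus $\phi_r(Z_p)\ge2r-3M$, and
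\[
\sum_{r=1}^R\phi_r(Z_p)\ \ge\ \sum_{r=1}^R(2r-3M)-6M\cdot2R\ \ge\ R^2-15MR\ \ge\ R^2/2 .
\]
By Claim~\ref{cl:stranded}, \eqref{eq:params} and $H\le3R$, the total number of relocations is at least
\[
\frac{M}{2k}\cdot\frac{R^2}{2}-R(\sigma+2)H\ \ge\ \frac{MR^2}{4k}-\frac{MR^2}{8k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $\eps<1$. If $M$ and $R$ are polynomial in $n$ and satisfy \eqref{eq:params}, then Lemmas~\ref{lem:yes} and~\ref{lem:no} show that it is NP-hard to distinguish $\OPT=O(MH\log H)$ from $\OPT=\Omega(MH^2/k)$.

For (i), fix an integer $a\ge3$ with $a>1/\eps$, and take $M=kn^a$ and $R=30M$. Then $\sigma=O(n^{(a+1)/2})$, so \eqref{eq:params} holds for large $n$. In the first case, the supposed algorithm makes $O(H^{3-\eps}\log H)$ relocations. In the second case every schedule makes $\Omega(H^{3-1/a})$ relocations, since $k\le n\le H^{1/a}$. So the algorithm distinguishes the two cases.

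For (ii), take $M=kn^3$ and $R=n^a$ for a constant $a\ge5$. Again \eqref{eq:params} holds for large $n$. There are $O(M)$ stacks, so $N=O(n^{a+4})$. The ratio between the two cases is $\Omega(n^{a-1}/\log n)$, which exceeds $N^{1-\eps}$ if $a$ is large enough.
\end{proof}

\section{An Algorithm via the Covering Relaxation}\label{sec:alg}

We now turn a solution of \eqref{eq:lp} into a schedule.

\Algorithm*

We first add a reserve to the quotas and fix the hierarchies. The schedule then has two stages. Stage~I is short enough that we can afford any relocations in it; its purpose is to leave the bay well organized. Stage~II follows the quotas and the bucket rule.

\subsection{Adding a Reserve}

\begin{lemma}\label{lem:reserve}
For any integer $Q\ge H$, we can compute in polynomial time integer quotas $0\le y_w\le c_w$ such that $\sum_wy_w\le\LP+O(HQ\log(2+\LP))$ and, in every step $t\ge4Q$, the active windows have total quota at least $L(t)+Q$.
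\end{lemma}

\begin{proof}
A \emph{lease} is a pair consisting of a window and one of its cells; it is active when the window is. We choose a set of leases, and let $y_w$ be the number of chosen leases of $w$. We start with a set $Y_0$ of $\LP$ leases that realizes an integral optimum of \eqref{eq:lp}.

At the end of step $t$, all $L(t)$ loose containers lie in active windows. There are at least $H-1+t$ free cells, and all but at most $H$ of them lie in active windows too. So at least $L(t)+t-1$ leases are active in step $t$. From one step to the next, at most $H$ leases stop being active, and $L$ grows by at most $H$.

Let $t^*=4Q+\LP$. Starting at step $4Q$, cut the steps into consecutive blocks $[t,t+\ell]$ with $\ell=\lfloor t/(4H)\rfloor$, truncated at $N$. Stop with the block that contains $\min\{t^*,N\}$. (If $N<4Q$, there is nothing to add.) The starting points grow by a factor of at least $1+1/(4H)$, so there are $O(H\log(2+\LP))$ blocks. For every step $t'$ in the block starting at $t$, the number of leases active throughout the block is at least
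\[
L(t)+t-1-\ell H\ \ge\ L(t')+t-1-2\ell H\ \ge\ L(t')+t/2-1\ \ge\ L(t')+Q .
\]
If at least $Q$ of these leases lie outside $Y_0$, we add $Q$ such leases; this suffices because $Y_0$ already covers $L$. Otherwise we add all of them, which suffices by the inequality above.

It remains to handle the steps after $t^*$, if there are any. At the end of step $t^*$ there are at least $t^*\ge\LP+Q+H$ free cells. Choose $Q+H$ of them that occur in no lease of $Y_0$, and add all their leases. A stack has at most $H+1$ windows, so this adds $O(HQ)$ leases. In each later step, all of these cells lie in active windows, except possibly those in one stack. So at least $Q$ of the added leases are active.
\end{proof}

\subsection{Choosing the Hierarchies}

Assume $b\ge1$. The algorithm has two variants, indexed by the depth $D\in\{2,3\}$ of the hierarchies. Their parameters are
\begin{align*}
D=2:&\qquad m=\max\{4H^2,\lceil\sqrt b\,\rceil\}, &\omega&=2Hm;\\
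D=3:&\qquad m=\mu^2,\ \text{ where }\mu=\max\{2H,\lceil(bH)^{1/4}\rceil\}, &\omega&=3m.
\end{align*}
In both variants $m\ge4H^2$. Define
\[
W:=\lceil H(2b/m+1)\rceil+\omega\lceil\log(b+1)\rceil,\qquad Q:=W+4H^2+2,\qquad T:=4Q .
\]
A blocker is \emph{early} if its label is at most $T$, and \emph{late} otherwise. List the late blockers in order of release, breaking ties arbitrarily. Cut this list into \emph{generations} of sizes $m,2m,4m,\dots$, where the last may be smaller. There are at most $\lceil\log(b+1)\rceil$ generations.

Each generation has its own hierarchy. Sort the generation by label and cut it into \emph{classes} of $m$ containers, where again the last may be smaller. The classes are the children of the root. If $D=2$, their children are the leaves. If $D=3$, each class has at most $\mu$ children, each with at most $\mu$ leaves.

Number the generations from $0$. If generation $g$ meets the first $j$ entries of the list, then $j>(2^g-1)m$. Generations $0,\dots,g$ have at most $2^{g+1}-1$ classes. Hence
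\begin{equation}\label{eq:classes}
\text{the first $j$ late blockers in the list belong to at most $2j/m+1$ classes.}
\end{equation}

\begin{claim}\label{cl:waste}
Under the bucket rule, the tagged bins have total unused capacity at most $W$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:bucket}(ii) to each generation. By \eqref{eq:classes}, the terms $H\Delta_1$ sum to at most $H(2b/m+1)$. For $D=2$, the remaining terms of one generation sum to $H+m+H(m+1)+1\le2Hm$. For $D=3$, they sum to $H+m+2H(\mu+1)+\mu+1\le3m$.
\end{proof}

\subsection{Stage I: The First $T$ Steps}

In the very first steps there is too little room to separate any containers. We set aside a few windows for them and call these windows \emph{mixed}. A mixed window stays mixed until it expires, and never gets a tag. The bins in this stage are the active windows of positive size that are not mixed. The capacity of a bin is its size, a bin is empty if it holds no loose container, and a bin is discarded when it expires. We relocate a container $x$ in step $t$ as follows.
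\begin{itemize}
\item If $t\le2H$, put $x$ in a non-full mixed window of another stack. If there is none, put $x$ on any other non-full stack and declare its active window mixed.
\item If $2H<t\le T$, use the bucket rule, provided that $x$ is late and the rule has a bin available. In all other cases, put $x$ in any untagged, non-full active window of another stack, and leave this window untagged.
\end{itemize}

\begin{lemma}\label{lem:stage1}
Stage~I is well defined. The mixed windows have total size at most $4H^2$. If $N>T$, then at the end of step $T$ every loose container lies in a mixed or tagged window, and the tagged windows have total size at most $(H+1)T$.
\end{lemma}

\begin{proof}
For $t\le2H$, a destination exists by \eqref{eq:free}. In these steps a window holds no loose container before it is declared mixed. Of the windows declared mixed in one step, all but the last are filled completely in that step. So their total size is less than $2H$, which gives the bound $4H^2$.

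Let $2H<t\le T$. No node is started, so every tag is a class. At most $Ht$ blockers have release step at most $t$. By \eqref{eq:classes} and Lemma~\ref{lem:bucket}(i), the number of free cells in tagged windows is at most
\[
H(2Ht/m+1)\ \le\ t/2+H\ <\ t .
\]
By \eqref{eq:free}, some untagged window of another stack has a free cell. The same count shows that after step $T$ the tagged windows have at most $HT$ occupied cells and fewer than $T$ free cells.

A late container enters an empty bin only by the bucket rule, because the rule is applicable whenever an empty bin exists. So in any nonempty untagged bin, the lowest loose container is early. No early container is left after step $T$, so no such bin is left either.
\end{proof}

\subsection{Stage II: Following the Quotas}

Take the quotas from Lemma~\ref{lem:reserve}. For each window that is tagged at the end of step $T$, raise its quota to its size. By Lemma~\ref{lem:stage1}, the quotas still sum to at most $\LP+O(HQ\log(2+\LP))$.

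From now on, the bins are the active windows of positive quota that are not mixed, and the capacity of a bin is its quota. This does not change the capacity of any tagged bin. In every step $t>T$, we place every relocated container by the bucket rule.

\begin{lemma}\label{lem:stage2}
Stage~II is well defined, and the whole schedule makes at most $\LP+Db+O(HQ\log(2+\LP))$ relocations.
\end{lemma}

\begin{proof}
Consider a relocation in a step $t>T$. The bins have total capacity at least $L(t)+Q-4H^2=L(t)+W+2$. They hold at most $L(t)+1$ containers, where the extra one is $t$ itself. By Claim~\ref{cl:waste}, some bin is untagged. By Lemma~\ref{lem:stage1} and the bucket rule, this bin is empty. So the rule can always be applied.

Stage~I makes at most $HT=O(HQ)$ relocations. Each relocation in Stage~II is of one of four kinds.
\begin{itemize}[nosep]
\item It is the first move of a blocker. There are at most $b$ of these.
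\item It leaves a mixed window. There are at most $4H^2$ of these, as nothing enters a mixed window in Stage~II.
\item It leaves a bin $w$ that expires. There are at most $y_w$ of these for each $w$.
\item It is a displacement. There are at most $(D-1)b$ of these, by Lemma~\ref{lem:bucket}(iii).
\end{itemize}
Adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $A=H^3$ if $D=3$, and $A=H^4$ if $D=2$. By the choice of $m$, in both variants $HQ=O\bigl((A+\sqrt{Ab})\log(2+b)\bigr)$. Since $b\le\OPT$ and $\LP\le\OPT$, Lemma~\ref{lem:stage2} bounds the number of relocations by
\[
(D+1)\,\OPT+O\Bigl(\bigl(A+\sqrt{A\cdot\OPT}\bigr)\log^2(2+\OPT)\Bigr).
\]
Let $K$ be large enough in terms of $\eps$. If $\OPT\ge KA\log^4H$, the error term is at most $\eps\,\OPT$. Otherwise it is $O_\eps(A\log^4H)$. We run both variants and return the better schedule.
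\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
By Theorem~\ref{thm:alg} with $\eps/2$ in place of $\eps$, the algorithm has ratio at most $3+\eps$ once $\OPT$ exceeds a constant $K'=K'(H,\eps)$. A schedule is determined by the destinations of its relocations. So we can also try all schedules with at most $K'$ relocations, in time $S^{K'}\cdot\mathrm{poly}(N,S)$.
\end{proof}

\section{Discussion}

We have shown that restricted \crp\ has a constant asymptotic approximation ratio, and that the additive term it requires is $H^{3\pm o(1)}$. We close with three questions.
\begin{enumerate}
\item We have not determined the best constant. Is there an approximation scheme for every fixed $H$, or is the problem APX-hard for some fixed $H$?
\item In the unrestricted version, any top container may be moved at any time. Our hardness proof relies on stranded piles staying in place, and \eqref{eq:lp} relies on anchors staying in place, so neither argument carries over directly. Does that version have a constant-factor approximation with no additive term?
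\item The reduction in \S\ref{sec:hard} uses a bay with a single empty stack. How many extra empty stacks does an algorithm need in order to come within a constant factor of the optimum for the original bay?
\end{enumerate}

\end{document}
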